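\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqi}{\mathbb{F}_{q^i}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sep}{\mathrm{sep}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}

\title{An Adelic Version of Nori's Theorem and a Difference Version of Abhyankar's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

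\begin{document}
\maketitle

\begin{abstract}
\noindent
We study Frobenius difference equations without singularities. We prove that every semisimple, simply-connected group $\G$ over $\Fq$ is a difference Galois group over $(\Fq(s,t),\phi_q)$, with no extension of $\Fq$. The equation has coefficients in $\Fq[s,t]$, and its reduction modulo any nonzero $a\in\Fq[t]$ is a geometrically connected \'etale cover of the affine line with group $\G(\Fq[t]/a)$. We also determine exactly which linear algebraic groups over $\Fq$, connected or not, are regular Galois groups of nonsingular equations on a given affine curve after a finite extension of $\Fq$. For connected groups no extension is needed.
\end{abstract}

\section{Introduction}
Difference Galois theory attaches an affine group scheme to an equation $D\phi(y)=y$, where $\phi$ is an endomorphism of a field $F$ and $D\in\GL_n(F)$. This group is defined over the constants of $F$ and describes the algebraic relations among the solutions. The inverse problem asks which groups arise over a given $(F,\phi)$.

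We are concerned with \emph{Frobenius modules}. The basic case is $F=\Fq(s,t)$ with $\phi_q(s)=s^q$ and $\phi_q(t)=t$. Let $\G$ be a semisimple, simply-connected group over $\Fq$. Nori \cite{Nori} constructed a geometrically connected \'etale cover of the affine line with group $\G(\Fq)$. Maier \cite[Theorem 6.6]{Maier} deformed this cover in the variable $t$ and showed that $\G$ is a difference Galois group over $(\Fqi(s,t),\phi_{q^i})$ for some $i$. Two features of Nori's theorem are lost in the process: the finite field is enlarged, and the representing matrix acquires poles.

Our \textbf{first main result} (Theorem \ref{mainA}) restores both features and extends Nori's theorem to all levels at once. There is a matrix $D\in\G(\Fq[s,t])$ such that
\begin{itemize}
\item the difference Galois group of $D$ over $(\Fq(s,t),\phi_q)$ is $\G$;
\item for every nonzero $a\in\Fq[t]$, the equation $D\phi_q(Y)=Y$ modulo $a$ defines a geometrically connected \'etale cover of $\mathbb A^1_{\Fq}$ with group $\G(\Fq[t]/a)$.
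\end{itemize}
There is no restriction on $q$ or on the type of $\G$, and there are no exceptional primes. The case $a=t$ is Nori's theorem.

Nori's theorem is an instance of Abhyankar's conjecture, proved by Raynaud \cite{Ray} and Harbater \cite{Har}. Our \textbf{second main result} (Theorem \ref{mainB}) is the difference version of the whole conjecture. Let $X$ be a smooth affine curve over $\Fq$ of genus $g_X$ with $r_X$ geometric points at infinity. A linear algebraic group $\G$ over $\Fq$ is a regular Galois group of a nonsingular Frobenius module on $X$, after some finite extension of $\Fq$, if and only if it satisfies the following conditions over an algebraic closure:
\begin{itemize}
\item[(A1)] $\G^0/[\G^0,\G^0]$ is a torus on which $\G$ acts trivially;
\item[(A2)] the largest quotient of $\G/\G^0$ of order prime to $q$ can be generated by $2g_X+r_X-1$ elements.
\end{itemize}
If $\G$ is connected, $\Fq$ need not be extended. For disconnected groups an extension can be unavoidable, and we do not determine its least degree. The classification also holds for all groups over $\overline{\Fq(t)}$. We do not classify their forms over $\Fq(t)$, but we realize all quasi-split reductive ones.

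Some related results should be mentioned. Explicit Frobenius modules for $\operatorname{SL}_n$, $\operatorname{Sp}_{2d}$, $\operatorname{SO}_n$ and $G_2$ are given in \cite{Diss}. Matzat \cite{Matzat} solved the inverse problem over the complete field $\overline{\mathbb F}_q(s)((t))$. Breuer \cite{Breuer} proved surjectivity at all levels for the Galois representation of a generic Drinfeld module, where the group is $\GL_r$. For iterative differential equations, an analogue of Abhyankar's conjecture is studied in \cite{MvdP,vdP}.

As in Nori's work, we pull back the Lang isogeny to a product of two opposite unipotent groups and then restrict to a curve. For the first theorem, one curve has to work for infinitely many covers. We show that all proper closed subgroups of the adelic group are detected by representations of bounded complexity. This uses a theorem of Larsen and Pink \cite{LP} and follows the pattern of Serre's open image theorem: residual surjectivity, lifting, independence. We then show that a Kronecker substitution creates no new invariants in any of these representations. For the second theorem we borrow from \cite{Maier} the idea of producing a torus in the Galois group by specialization, and we combine it with a density criterion based on Frobenius kernels.

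The paper is organized as follows. Sections \ref{basics} and \ref{notation} contain background and notation. Section \ref{bounds} provides Picard-Vessiot rings and bounds on their Galois groups. Section \ref{generating} treats subgroups of adelic groups. The main results are proved in Section \ref{main}, and Section \ref{motives} gives an application to pre-$t$-motives.

\section{Basics of Difference Galois Theory}\label{basics}
Let $(F,\phi)$ be a difference field with constants $C$. A \emph{difference module} is a finite dimensional $F$-vector space $M$ with a semilinear map $\Phi$, given in a basis by $\Phi(x)=D\phi(x)$ with $D\in\GL_n(F)$. A \emph{Picard-Vessiot ring} for $M$ is a simple difference ring $R=F[Y,\det(Y)^{-1}]$ with constants $C$, where $D\phi(Y)=Y$. Its \emph{Galois group} $\G$ is the $C$-group scheme of difference automorphisms of $R/F$. We use the following standard facts; see \cite[Section 2]{Maier} and \cite{Andre,Wibmer}.
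\begin{itemize}
\item[(P1)] Let $S$ be a simple difference ring with constants $C$. If $\phi$ acts trivially on a $C$-algebra $B$, every difference ideal of $S\otimes_CB$ is generated by an ideal of $B$. The constants of a difference $S$-algebra are linearly disjoint from $S$ over $C$.
\item[(P2)] $\Spec R$ is a $\G$-torsor over $F$. If $F\otimes_C\overline C$ is a field, then $R\otimes_C\overline C$ is a Picard-Vessiot ring over it with group $\G_{\overline C}$.
\item[(P3)] The functor $V\mapsto(R\otimes_CV)^{\G}$ is a tensor equivalence from the representations of $\G$ to the subquotients of sums of tensor products of $M$ and its dual. The module attached to $V$ has a Picard-Vessiot ring inside $R$, whose group is the image of $\G$ in $\GL(V)$.
\item[(P4)] If $C=\overline C$, $\G$ is smooth and $R$ is a domain, then $R^{\G^0}/F$ is a Galois extension with group $\G/\G^0$, and $R$ is a Picard-Vessiot ring over $R^{\G^0}$ with group $\G^0$.
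\end{itemize}

\section{Notation}\label{notation}
Linear algebraic groups are smooth, and reductive groups are connected.
\begin{description}
\item[$q$, $\Fb$] a power of a prime $p$, and an algebraic closure of $\Fq$.
\item[$A$, $\hat A$] the ring $\Fq[t]$ and its profinite completion $\varprojlim_{a\ne0}A/a$.
\item[$X$, $K$] a smooth, geometrically connected affine curve over $\Fq$ and its function field.
\item[$C$, $F$] a field containing $\Fq$, and the function field of $X_C$.
\item[$\phi=\phi_q$] the map $b\otimes c\mapsto b^q\otimes c$ on $\Oc(X_C)=\Oc(X)\otimes_{\Fq}C$, extended to $F$. It has degree $q$, and its field of constants is $C$.
\item[$\Fr$] the Frobenius morphism of a variety defined over $\Fq$.
\end{description}
For a second curve $X'$ we write $K'$ and $F'$.

\begin{Def}
A difference module $M$ over $F$ is \emph{nonsingular on $X$} if it has an $\Oc(X_C)$-lattice $M_0$ which is generated by $\Phi(M_0)$. A Picard-Vessiot ring $R$ is \emph{regular} if $R\otimes_C\overline C$ is a domain. A group \emph{occurs on $X$ over $C$} if it is the Galois group of a regular Picard-Vessiot ring of a module that is nonsingular on $X$.
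\end{Def}
On $\mathbb A^1$, nonsingular means that some representing matrix lies in $\GL_n(C[s])$. Regularity corresponds to the geometric connectedness in Nori's theorem. By (P2) it is automatic for connected linear algebraic groups.

\section{Bounds on Difference Galois Groups}\label{bounds}
\subsection{Picard-Vessiot Rings from Galois Representations}\label{galrep}
Let $C$ be finite over $\Fq(t)$, and let $\G\le\GL_n$ be a connected linear algebraic group over $C$. Let $v$ be a place of $C$ with completion $C_v=k((\pi))$ and $\Oc_v=k[[\pi]]$. Assume that the closure of $\G$ in $\GL_{n,\Oc_v}$, again denoted by $\G$, is smooth with connected fibres. This holds for almost all $v$.

Put $\Omega=(K^{\sep}\otimes_{\Fq}k)((\pi))$, with $\phi$ acting by $q$-th powers on $K^{\sep}$ and trivially on $k$ and $\pi$. This is a finite product of fields which $\phi$ permutes cyclically. So it is a simple difference ring containing $F$, and its constants are $C_v$.

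Let $D\in\G(F)\cap\GL_n((K\otimes k)[[\pi]])$. Apply Lang's theorem to the connected $\Fq$-groups $S\mapsto\G(S\otimes\Oc_v/\pi^m)$ and pass to the limit. This gives $Y\in\G((K^{\sep}\otimes k)[[\pi]])$ with $D\phi(Y)=Y$, unique up to right multiplication by $\G(\Oc_v)$. We obtain a homomorphism
\[\rho_v\colon\Gal(K^{\sep}/K)\to\G(\Oc_v),\qquad\sigma\mapsto Y^{-1}\sigma(Y).\]

\begin{prop}\label{PV}
Let $Z\in\G(F[\G])$ be the generic element, and extend $\phi$ to the coordinate ring $F[\G]$ by $\phi(Z)=D^{-1}Z$. If $\rho_v$ has Zariski dense image, then $F[\G]$ is a Picard-Vessiot ring for $D$ with Galois group $\G$.
\end{prop}
\begin{proof}
The matrix $W=Y^{-1}Z$ is constant and identifies $\Omega\otimes_FF[\G]$ with $\Omega\otimes_{C_v}C_v[\G]$. The Galois group of $K$ acts on this ring through $\Omega$. It fixes $F[\G]$, and $\sigma(W)=\rho_v(\sigma)^{-1}W$.

By (P1), a difference ideal $I$ of $F[\G]$ generates an ideal $\Omega\otimes J$ with $J\subseteq C_v[\G]$. The ideal $J$ is stable under a dense group of left translations, so it is $(0)$ or $(1)$. Hence the same holds for $I$. Similarly, a constant of $F[\G]$ is a translation invariant element of $C_v[\G]$. It therefore lies in $\Omega\cap F[\G]=F$, and thus in $C$. So $F[\G]$ is a Picard-Vessiot ring. Right translation maps $\G$ to its Galois group. This map is an isomorphism because $\Spec F[\G]$ is a torsor under both groups.
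\end{proof}

The next lemma is a simple case of the specialization principle in \cite[Section 4.3]{Maier}.
\begin{lemma}\label{frob}
Suppose that $D\in\G(\Oc(X)\otimes\Oc_v)$ and that $D$ takes the value $g\in\G(\Oc_v)$ at a closed point of $X$ of degree $d$. Then the image of $\rho_v$ contains a $\G(\overline k((\pi)))$-conjugate of $g^{-d}$.
\end{lemma}
\begin{proof}
The equations $D\phi(Y)=Y$ modulo $\pi^m$ define a tower of finite \'etale covers of $X$. Its geometric fibre at the given point consists of the $Y_0\in\G((\Fb\otimes k)[[\pi]])$ with $g\phi(Y_0)=Y_0$. The Frobenius element sends $Y_0$ to $\phi^d(Y_0)=Y_0\cdot Y_0^{-1}g^{-d}Y_0$. Now project to a factor $\overline k$ of $\Fb\otimes k$.
\end{proof}

\subsection{An Upper Bound for Nonsingular Modules}
\begin{lemma}\label{lattice}
Sums, tensor products, duals and subquotients of nonsingular modules are nonsingular. Morphisms respect the lattices $M_0$. In particular $M_0$ is unique, and $M\mapsto M_0$ is exact.
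\end{lemma}
\begin{proof}
The condition on $M_0$ says that $\Phi$ induces an isomorphism $\phi^*M_0\to M_0$. It passes to sums, tensor products and duals. For a submodule $N\subseteq M$ put $N_0=N\cap M_0$. Then $N_0$ and the image of $\phi^*N_0$ are saturated in $M_0$ and both span $N$, so they coincide. Hence $N_0$ and $M_0/N_0$ are lattices as required. A morphism is a $\Phi$-fixed vector in a module $\Hom(M,M')$. Its polar divisor $E$ on $X_C$ satisfies $\phi^*E=E$. Thus $q\deg E=\deg E$ and $E=0$.
\end{proof}

\begin{thm}\label{upper}
If a linear algebraic group $\G$ occurs on $X$ over some field $C$, then it satisfies (A1) and (A2).
\end{thm}
\begin{proof}
By (P2) we may assume $C=\overline C$. Let $R$ be the Picard-Vessiot ring and put $F'=R^{\G^0}$. By (P3) and Lemma \ref{lattice}, $F'$ is a nonsingular module over $F$. Its lattice $\Oc'$ is a subalgebra on which the trace form is perfect, because the unit, the multiplication and the trace duality are morphisms of difference modules. So $\Spec\Oc'$ is a connected \'etale Galois cover of $X_C$ with group $\G/\G^0$. Grothendieck's description of the prime-to-$p$ fundamental group \cite[XIII.2.12]{SGA} gives (A2).

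We next show that this cover descends to $\Fq$, which is a case of Drinfeld's lemma. We have $\phi(F)=F^q$, and both $\phi(F')$ and $F'^q$ equal the separable closure of $F^q$ in $F'$. Hence $\psi(z)=\phi^{-1}(z^q)$ is an automorphism of $F'$. On $\Oc(X_C)$ it is $b\otimes c\mapsto b\otimes c^q$. So for each $m$ it acts semilinearly and bijectively on the finite dimensional space of elements of $\Oc'$ whose poles all have order at most $m$. By Lang's theorem these spaces have $\psi$-fixed bases. Therefore $\Oc'=\Oc(X')\otimes_{\Fq}C$ for a curve $X'$ over $\Fq$, with $\phi$ as in Section \ref{notation}. By (P3), (P4) and Lemma \ref{lattice}, every representation of $\G^0$ now gives a nonsingular module on $X'$.

Suppose that $\G^0$ maps onto $\mathbb G_a\le\GL_2$. The lattice of the corresponding module is an extension of $\Oc'$ by $\Oc'$, and is thus free. So there is a $y\in R$, transcendental over $F'$, with
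\[\phi(y)-y=\textstyle\sum_jc_jb_j,\qquad c_j\in C,\ b_j\in\Oc(X').\]
Put $R'=R[y_1,y_2,\dots]/(y_j^q-y_j-b_j)_j$ with $\phi(y_j)=y_j+b_j$. This ring is finite and free over $R$, so its constants have finite dimension over $C$ by (P1). Since $y-\sum c_jy_j$ is a constant, $y$ is integral over $F'$, a contradiction. Hence $\G^0/[\G^0,\G^0]$ is a torus.

Finally let $\chi$ be a character of $\G^0$, and let $\mathcal L$ be the lattice of the corresponding module of rank one. Then $\phi^*\mathcal L\cong\mathcal L$. Let $J$ be the Jacobian of the completion of $X'$. Divisors of degree zero at infinity are defined over $\Fb$, so they are torsion in $J$, and $\operatorname{Pic}(X'_C)\otimes\mathbb Q=J(C)\otimes\mathbb Q$. On $J$, the map $\phi^*-1$ is dual to the Lang isogeny and has finite kernel. Thus a power of $\mathcal L$ is free, and on this power $\Phi$ is given by a unit of $\Oc'$. The group $\Oc'^\times/C^\times$ embeds in the group of divisors at infinity, on which $\phi$ acts as $q$ times a permutation. So $\phi-1$ is injective on $\Oc'^\times/C^\times$ and has finite cokernel there.

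It follows that some power of $\mathcal L$ has a basis on which $\Phi$ acts by an element of $C^\times$. Hence there is a $y\in R^\times$ with $\phi(y)/y\in C^\times$ on which $\G^0$ acts by $\chi^m$, with $m\neq0$. For every $\gamma\in\G(C)$ the quotient $\gamma(y)/y$ is a constant. So $\chi^m$ extends to $\G(C)$ and is invariant under conjugation by $\G$. The character group of $\G^0$ is torsion free, so $\chi$ is invariant as well. This proves (A1).
\end{proof}

\subsection{Lower Bounds}
\begin{prop}\label{density}
Let $\G$ be a connected linear algebraic group over a field of characteristic $p$, and let $T\le\G$ be a torus whose geometric conjugates generate $\G$. Then $\G$ has a representation $V$ such that the following holds over every algebraically closed extension field. Let $\Hc\le\G$ be a closed subgroup containing a conjugate of $T$, and let $\Delta\le\G$ be a subgroup normalizing $\Hc$. If every $\Delta$-stable subspace of $V$ is $\G$-stable, then $\Hc=\G$.
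\end{prop}
\begin{proof}
Over the algebraic closure there is a dominant map
\[\mu\colon T^m\to\G,\qquad(z_1,\dots,z_m)\mapsto\textstyle\prod_jg_jz_jg_j^{-1}.\]
It is flat at some point $x$. The map $z\mapsto\mu(zx)\mu(x)^{-1}$ has the same form, so we may assume that $\mu$ is flat at $1$. Then $\mu^*$ is injective on the completed local rings at $1$. Let $\mathfrak m$ and $\mathfrak n$ be their maximal ideals, for $\G$ and $T^m$ respectively. The ideals $(\mu^*)^{-1}(\mathfrak n^j)$ have intersection zero. By Chevalley's lemma on descending chains of ideals in a complete local ring, there is an $e\ge1$ with
\[(\mu^*)^{-1}(\mathfrak n^{p^e})\subseteq\mathfrak m^2.\]
This inclusion is preserved by field extension.

Let $\G_e$ be the $e$-th Frobenius kernel of $\G$, and let $V$ be its coordinate ring with the conjugation action. The ideal of the subgroup scheme $\Hc\cap\G_e$ is a $\Delta$-stable subspace of $V$, so it is $\G$-stable. Thus $\Hc\cap\G_e$ contains every conjugate of the Frobenius kernel $T_e$, and $\mu$ maps $(T_e)^m$ into $\Hc$. The ideal $I$ of $\Hc$ therefore satisfies $\mu^*(I)\subseteq\mathfrak n^{p^e}$, whence $I\subseteq\mathfrak m^2$. So $\Lie\Hc=\Lie\G$. As $\Hc$ is smooth, $\Hc=\G$.
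\end{proof}

The next lemma passes from several variables to one. It is essential that the exponents depend neither on the size of the matrix nor on its coefficients.
\begin{lemma}\label{gap}
Given $N,\kappa\ge1$, put
\[\ell=(2q+1)\kappa,\qquad b=(2\ell+1)^N,\qquad m_j=b+(2\ell+1)^{j-1}\quad(1\le j\le N).\]
Let $\phi$ act $\Fb$-linearly on $\Fb[[x_1,\dots,x_N]]$ by $x_j\mapsto x_j^q$. Let $\bD$ be an invertible matrix over $\Fb[x_1,\dots,x_N]$ such that $\bD$ and $\bD^{-1}$ have total degree at most $\kappa$. Let $w$ be a vector of power series with $w=\bD\phi(w)$. If $w(s^{m_1},\dots,s^{m_N})$ is polynomial in $s$, then $w$ is polynomial.
\end{lemma}
\begin{proof}
We have $b\le m_j\le2b$. The map $J\mapsto m\cdot J$ is injective on multi-indices with $|J|\le2\ell$, as one sees by reducing modulo $b$. Let $\delta$ be the degree of $w(s^{m_1},\dots,s^{m_N})$. From $\phi(w)=\bD^{-1}w$ we get $q\delta\le2b\kappa+\delta$, so $\delta\le2b\kappa$.

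Write $w=\sum w_Jx^J$, and let $2\kappa<|J|\le\ell$. Then $m\cdot J>2b\kappa$. Any $J'$ with $m\cdot J'=m\cdot J$ has $|J'|\le2\ell$ and thus equals $J$. Hence $w_J=0$.

Let $w'$ be the part of $w$ of degree at most $2\kappa$. Then $w'$ agrees with $w$ up to degree $\ell$, so $\bD\phi(w')-w'$ has no terms of degree at most $\ell$. But its degree is at most $\kappa+2q\kappa=\ell$, so it vanishes. Now $w-w'$ is a solution without constant term. It is zero because $\phi$ multiplies orders of vanishing by $q$.
\end{proof}

\section{Generating Adelic Groups}\label{generating}
In this section $\G\le\GL_n$ is semisimple and simply-connected over $\Fq$, and $\Gamma=\G(\hat A)$. By Lang's theorem there are opposite Borel subgroups $TU^+$ and $TU^-$ over $\Fq$. The sum $\lambda$ of the positive coroots is defined over $\Fq$. It gives a grading $\mathfrak g=\bigoplus\mathfrak g_j$ of $\Lie\G$ with $\mathfrak g_0=\Lie T$. Since $\G$ is simply-connected, $\mathfrak g_0$ is spanned over $\Fb$ by the elements $h_\alpha=[e_\alpha,e_{-\alpha}]$ for the simple roots $\alpha$. Put $r=1+2\max\{j:\mathfrak g_j\ne0\}$.

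\begin{lemma}\label{local}
Let $k/\Fq$ be finite, and let $Q_m\le\G(k[[\pi]])$ be the kernel of reduction modulo $\pi^m$.
\begin{enumerate}
\item[(a)] $\G(k[\pi]/\pi^m)$ is generated by $U^+(k[\pi]/\pi^m)$ and $U^-(k[\pi]/\pi^m)$.
\item[(b)] The closure of $[Q_1,Q_1]$ contains $Q_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify $Q_m/Q_{m+1}$ with $\mathfrak g(k)$.

(a) The case $m=1$ is \cite[Lemma 64]{St}. By induction it suffices to show that the $\G(k)$-conjugates of $\Lie U^\pm$ span $\mathfrak g$. This can be checked over $\Fb$. For a simple root $\alpha$, choose $u\in U^+(k)$ with nonzero $\alpha$-coordinate. Then $\operatorname{Ad}(u)e_{-\alpha}\in e_{-\alpha}+ch_\alpha+\Lie U^+$ with $c\ne0$. So the span contains every $h_\alpha$.

(b) It suffices to show that $[Q_1,Q_1]\cap Q_m$ maps onto $\mathfrak g(k)$ for all $m\ge r$. Commutators of $Q_1$ with $Q_{m-1}$ give $[\mathfrak g,\mathfrak g](k)\supseteq\mathfrak g_0(k)$. Let $j\ne0$ with $\mathfrak g_j\neq0$, and let $e$ be the largest power of $p$ dividing $j$. Then $m>2e$, so $Q_{m-e}/Q_{m+1}$ is the additive group $\mathfrak g\otimes(\pi^{m-e})/(\pi^{m+1})$ with the adjoint action. On its part of weight $j$, the commutator with $\lambda(1+\pi)$ is multiplication by $(1+\pi)^j-1$. This element has valuation $e$, so we obtain $\mathfrak g_j(k)$.
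\end{proof}

For a nonzero $P\in\Fb[t]$ we regard $\G_P=\G(\Fb[t]/P)$ as an algebraic group over $\Fb$. As $P$ divides a nonzero element of $A$, there is a natural homomorphism $\Gamma\to\G_P$ with finite image.

\begin{Def}
A representation of $\Gamma$ over $\Fb$ has \emph{complexity at most $c$} if it comes from a rational representation of some $\G_P$ with $\deg P\le c$, whose matrix coefficients are polynomials of degree at most $c$ on the $\Fb$-vector space $\operatorname{M}_n(\Fb[t]/P)$.
\end{Def}
Complexity is subadditive under tensor products, since one can multiply the polynomials $P$. A $j$-th exterior power multiplies it by at most $j$. Dualizing multiplies it by at most $n$, since $\G\le\operatorname{SL}_n$.

We use the following result in the proof of Theorem \ref{detect}.
\begin{thm}[Larsen--Pink {\cite[Theorem 0.5]{LP}}]\label{LPthm}
Let $\overline\G$ be a simple adjoint group over $\Fb$. There is a representation $V$ of $\overline\G$ with the following property. If $\Lambda\le\overline\G$ is finite and every $\Lambda$-stable subspace of $V$ is $\overline\G$-stable, then $[\overline\G^\sigma,\overline\G^\sigma]\le\Lambda\le\overline\G^\sigma$ for a Frobenius map (Steinberg endomorphism) $\sigma$ of $\overline\G$.
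\end{thm}

\begin{thm}\label{detect}
There is a constant $c$, depending only on $\G\le\GL_n$ and $q$, with the following property. Let $\Delta\le\Gamma$ be a closed subgroup. Assume that in every representation of complexity at most $c$, every $\Delta$-stable line is fixed pointwise by $\Gamma$. Then $\Delta=\Gamma$.
\end{thm}
\begin{proof}
``Bounded'' will mean bounded in terms of $\G\le\GL_n$ and $q$. We apply the hypothesis only to representations of bounded complexity, and this defines $c$. By taking exterior powers, we see that in a representation of bounded dimension and complexity every $\Delta$-stable subspace is $\Gamma$-stable.

For a prime $\mathfrak p$ of $A$, choose a root $a\in\Fb$ and identify $A/\mathfrak p^r$ with $\Fq(a)[\pi]/\pi^r$ by $t\mapsto a+\pi$. Over $\Fq(a)$, the group $\G$ is a product of Weil restrictions of absolutely almost simple groups. This gives a decomposition
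\[\textstyle\prod_{\mathfrak p}\G(A/\mathfrak p^r)=\prod_w\Gamma_w,\qquad\Gamma_w=\Hc_w(k_w).\]
Here $\G_w$ is one of the finitely many almost simple factors of $\G_{\Fb}$, the field $k_w$ is generated by $a$ and the field of definition of $\G_w$, and $\Hc_w$ is the connected algebraic group $\G_w(\Fb[\pi]/\pi^r)$. Put $T_w=T\cap\G_w$. Only finitely many $w$ have $|k_w|$ below a given bound. The map $\Gamma\to\Hc_w$ factors through $\G_{(t-a)^r}$, so a fixed representation of $\Hc_w$ has complexity bounded independently of $a$. We also need the following observation.
\begin{itemize}
\item[($*$)] Irreducible $\Fb$-representations of $\G_w$ or of $\Gamma_w$ of bounded dimension have bounded complexity.
\end{itemize}
Indeed, an irreducible representation of $\Gamma_w$ is trivial on normal $p$-subgroups, so it factors through $\G_w(k_w)$. By Steinberg's restriction theorem it extends to $\G_w$. By his tensor product theorem (see \cite[\S\S12--13]{St} for both), an irreducible representation $L$ of $\G_{\Fb}$ is a tensor product of at most $\log_2\dim L$ representations $L_\nu\circ\Fr^{e_\nu}$. Each $L_\nu$ belongs to the finite set of $q$-restricted irreducible representations. On $\Gamma$, evaluation at $a$ followed by $\Fr^e$ is evaluation at $a^{q^e}$. So the twists do not increase the complexity, and ($*$) follows.

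Call $w$ \emph{large} if $|k_w|$ exceeds a suitable bound, which will not depend on $c$. For large $w$ we have:
\begin{itemize}
\item[(i)] $\G_w(k_w)$ is quasi-simple. Its image in the adjoint group is its simple quotient $S_w$.
\item[(ii)] $\Gamma_w$ is generated by the conjugates of $T_w(k_w)$. Hence it is perfect and $S_w$ is its only simple quotient.
\item[(iii)] $\Gamma_w$ and $\Hc_w$ have the same stable subspaces in any representation of $\Hc_w$ fixed in advance.
\end{itemize}
For (ii), take $z\in T_w(k_w)$ on which no root is trivial. The map $u\mapsto[z,u]$ is injective, hence bijective, on the finite groups $(U^\pm\cap\G_w)(k_w[\pi]/\pi^r)$. Now apply Lemma \ref{local}(a). Letting the field grow shows also that $\Hc_w$ is generated by the conjugates of $T_w$. For (iii), a proper closed subset of $\Hc_w$ of bounded degree contains $O(|k_w|^{\dim\Hc_w-1})$ points of $\Gamma_w$, whereas $|\Gamma_w|\ge(|k_w|-1)^{\dim\Hc_w}$. So the two groups span the same space of endomorphisms.

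\emph{Step 1: $\Delta$ maps onto $\G_w(k_w)$ for large $w$.} Let $\Lambda\le S_w$ be the image of $\Delta$ in the adjoint group $\overline\G_w$. By (iii), Theorem \ref{LPthm} applies to $\Lambda$ and yields some $\sigma$. Fix a nontrivial irreducible representation $L$ of $\overline\G_w$; it is injective on points. By ($*$), $\Hom(L,L\circ\sigma)$ has bounded complexity. The identity map is a $\Delta$-fixed vector in it, so it is $\Gamma$-fixed. This means that $S_w\le\overline\G_w^\sigma$. As $S_w$ is perfect, $S_w\le\Lambda$. The claim follows from (i).

\emph{Step 2: $\Delta$ maps onto $\Gamma_w$ for large $w$.} Let $\Delta_w$ be the image. The kernel of $\Gamma_w\to\G_w(k_w)$ is a $p$-group. By Step 1 and the Schur--Zassenhaus theorem, we may conjugate $\Delta_w$ so that it contains $T_w(k_w)$. The $\Delta_w$-conjugates of $T_w$ generate a closed subgroup of $\Hc_w$ normalized by $\Delta_w$. By (iii) and Proposition \ref{density}, this subgroup is $\Hc_w$. So with $m=\dim\Hc_w$ there are $\delta_1,\dots,\delta_m\in\Delta_w$ for which
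\[\mu\colon T_w^m\to\Hc_w,\qquad(z_j)\mapsto\textstyle\prod_j\delta_jz_j\delta_j^{-1}\]
is dominant. It maps $T_w(k_w)^m$ into $\Delta_w$.

These maps belong to finitely many algebraic families, so the following estimates are uniform. Put $f=m\dim T_w$. The points at which the fibre of $\mu$ has local dimension greater than $f-m$ form a proper closed subset of $T_w^m$. This subset has $O(|k_w|^{f-1})$ rational points. Each fibre contains $O(|k_w|^{f-m})$ of the remaining rational points. Since $|T_w(k_w)^m|\ge(|k_w|-1)^f$, we get $|\Delta_w|\ge\varepsilon|k_w|^m$ for a fixed $\varepsilon>0$. So $\Delta_w$ has bounded index in $\Gamma_w$, and so does its normal core. By (ii), a proper normal subgroup has index at least $|S_w|$. Hence $\Delta_w=\Gamma_w$ for large $w$.

\emph{Step 3: $\Delta$ maps onto the product of the remaining $\Gamma_w$.} This product is a quotient of $\G(A/P)$ for a fixed $P\in A$. Let $\Lambda$ be a proper subgroup of $\G(A/P)$. Choose a regular function on $\G_P$ that is $1$ on $\Lambda$ and $0$ on the rest of $\G(A/P)$. The product of its $\Lambda$-translates is fixed by $\Lambda$ but not by $\G(A/P)$, and it lies in a finite dimensional representation of $\G_P$. There are finitely many $\Lambda$, so these representations have bounded complexity. Hence no $\Lambda$ is the image of $\Delta$.

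\emph{Step 4: $\Delta$ maps onto $\prod_w\Gamma_w$.} We start with Step 3 and add the large factors one at a time. Suppose that $\Delta$ maps onto a finite subproduct $\Gamma'$ but not onto $\Gamma'\times\Gamma_w$. By Step 2, Goursat's lemma and (ii), there are surjections $\alpha\colon\Gamma'\to S_w$ and $\beta\colon\Gamma_w\to S_w$ that agree on $\Delta$. As $S_w$ is simple and nonabelian, $\alpha$ factors through a single $\Gamma_{w'}$. Let $L$ be a nontrivial composition factor of $\Lie\overline\G_w$ as an $S_w$-module. By ($*$), $\Hom(L\circ\alpha,L\circ\beta)$ has bounded complexity. The identity map is fixed by $\Delta$, hence by $\Gamma$. So $\alpha=\beta$ on $\Gamma$, which is absurd. Thus $\Delta$ maps onto every finite subproduct, and by compactness onto the whole product.

\emph{Step 5.} The kernel $Q$ of $\Gamma\to\prod_{\mathfrak p}\G(A/\mathfrak p)$ is a pro-$p$ group. By Step 4 and Lemma \ref{local}(b), $\Delta\cap Q$ maps onto its topological abelianization. Hence $\Delta$ contains $Q$, and $\Delta=\Gamma$.
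\end{proof}

We now choose finitely many test elements. The cocharacter $\lambda^{\pm1}$ gives the coordinate ring of $U^\pm$ a positive grading compatible with the group law. This ring is a polynomial ring over $\Fq$ in homogeneous elements $z_1,\dots,z_e$ of degrees $n_1,\dots,n_e\ge1$. For $d\ge0$ and an $\Fq$-algebra $S$, put
\[\bU_d^\pm(S)=\{u\in U^\pm(S[t]):\deg_tz_j(u)\le dn_j\text{ for all }j\}.\]
By homogeneity, $\bU_d^\pm$ is an algebraic group over $\Fq$. The $t$-coefficients of the $z_j(u)$ identify it with an affine space whose origin is the identity.

\begin{lemma}\label{test}
For every $c$ there is a $d$ such that, in any representation of complexity at most $c$, a vector fixed by $\bU_d^+(\Fq)$ and $\bU_d^-(\Fq)$ is fixed by $\Gamma$.
\end{lemma}
\begin{proof}
Let $v$ be a vector in such a representation of $\G_P$. Identify $U^\pm(\Fb[t]/P)$ with $(\Fb[t]/P)^e$. The coordinates of $u\mapsto uv-v$ are polynomials on this $\Fb$-vector space, of degree at most some $c'$ depending only on $c$ and $\G$. Let $\mathcal P$ be the space of all polynomials of degree at most $c'$. Choose $d\ge\dim\mathcal P$ for all $P$ of degree at most $c$.

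Let $I_j\subseteq\mathcal P$ consist of the polynomials vanishing on the images of all vectors in $A^e$ of degree at most $j$. Then $\Theta\in I_{j+1}$ if and only if $z\mapsto\Theta(a+tz)$ lies in $I_j$ for all $a\in\Fq^e$. So the descending chain $(I_j)$ is constant from its first repetition on, and $I_d=\bigcap_jI_j$. Hence a vector fixed by $\bU_d^\pm(\Fq)$ is fixed by $U^\pm(A)$. By Lemma \ref{local}(a) and the Chinese remainder theorem, these two groups generate a dense subgroup of $\Gamma$.
\end{proof}

\section{The Main Results}\label{main}
\subsection{Nori's Theorem at All Levels}
\begin{thm}\label{mainA}
Let $\G\le\GL_n$ be a semisimple, simply-connected linear algebraic group over $\Fq$. There is a matrix $D\in\G(\Fq[s,t])$ with $D\equiv1\bmod s$ such that:
\begin{enumerate}
\item[(a)] For every nonzero $a\in\Fq[t]$, the solutions in $\G$ of $D\phi_q(Y)=Y$ modulo $a$ form a geometrically connected \'etale Galois cover of $\mathbb A^1_{\Fq}$ with group $\G(\Fq[t]/a)$. Equivalently, the associated homomorphism $\pi_1(\mathbb A^1_{\Fb})\to\G(\hat A)$ is surjective.
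\item[(b)] The $n$-dimensional difference module over $(\Fq(s,t),\phi_q)$ given by $D$ has a separable Picard-Vessiot ring with Galois group $\G_{\Fq(t)}$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $\G\neq1$. Take $c$ from Theorem \ref{detect} and then $d$ from Lemma \ref{test}. Let $x=(x_1,\dots,x_N)$ be the coordinates on $\bU_d^+\times\bU_d^-$, and let
\[\bD=u^+u^-\in\G(A[x])\]
be the product of the two generic elements. Then $\bD(0)=1$. There is a $\kappa$ such that $\bD^{\pm1}$ has degree at most $\kappa$ in $x$ in every representation of complexity at most $c$. With $m_1,\dots,m_N$ as in Lemma \ref{gap}, we define
\[\boxed{D=\bD(s^{m_1},\dots,s^{m_N}).}\]
Let $\phi(x_j)=x_j^q$. The product $\mathbf Y=\bD\,\phi(\bD)\,\phi^2(\bD)\cdots$ converges in $\G(A[[x]])$. Its specialization $Y=\mathbf Y(s^{m_1},\dots,s^{m_N})\in\G(A[[s]])$ satisfies $D\phi(Y)=Y$.

(a) Modulo $a$, the matrix $D$ is a morphism from $\mathbb A^1$ to the connected $\Fq$-group $S\mapsto\G(S[t]/a)$. The cover in question is the pullback of the Lang isogeny, so it is an \'etale $\G(A/a)$-torsor. The matrix $Y$ modulo $a$ is an $\Fq[[s]]$-point of this torsor. Its coordinates are therefore separable over $\Fq(s)$ and integral over $\Fq[s]$. We take $\Fq(s)^{\sep}$ inside an algebraic closure of $\Fb((s))$. Then $\sigma\mapsto Y^{-1}\sigma(Y)$, taken modulo all $a$, is the homomorphism $\pi_1(\mathbb A^1_{\Fb})\to\Gamma$. Let $\Delta$ be its image.

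Let $v$ span a $\Delta$-stable line in a representation $W$ of complexity at most $c$. The affine line over $\Fb$ has no nontrivial cyclic \'etale covers of degree prime to $p$, so $\Delta$ fixes $v$. The coordinates of $Yv\in W[[s]]$ are then integral over $\Fb[s]$ and Galois invariant over $\Fb(s)$. So they are polynomials. By Lemma \ref{gap}, $w=\mathbf Yv$ is polynomial in $x$.

Restrict $w$ to either of the coordinate subspaces $\bU=\bU_d^\pm$. We get a morphism $w\colon\bU_{\Fb}\to W$ with $w(1)=v$ and $w(u)=u\cdot w(\Fr u)$. The morphism
\[f(y)=y^{-1}\cdot w\bigl(y\Fr(y)^{-1}\bigr)\]
therefore satisfies $f\circ\Fr=f$. Comparing degrees shows that $f$ is constant. For $y\in\bU(\Fq)$ this gives $y^{-1}v=f(y)=f(1)=v$. By Lemma \ref{test}, $\Gamma$ fixes $v$. Theorem \ref{detect} now shows that $\Delta=\Gamma$.

(b) By (a), the representation of Section \ref{galrep} at the place $t=0$ has image $\G(\Fq[[t]])$. This group is open in $\G(\Fq((t)))$, hence Zariski dense. By Proposition \ref{PV}, the smooth algebra $\Fq(s,t)[\G]$ is a Picard-Vessiot ring with group $\G$.
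\end{proof}

\subsection{Abhyankar's Conjecture for Frobenius Modules}
\begin{prop}\label{construct}
Let $C$ be finite over $\Fq(t)$, and let $\G\le\GL_n$ be a linear algebraic group over $C$. Suppose we are given
\begin{itemize}
\item a finite subgroup $\Pi\le\G(C)$ with $\G=\G^0\Pi$, and a geometrically connected \'etale Galois cover $X'\to X$ with group $\Pi$;
\item a $C$-torus $T\le\G^0$, centralized by $\Pi$, whose geometric conjugates generate $\G^0$;
\item $C$-split unipotent subgroups $U_1,U_2$, normalized by $T$ and $\Pi$, which together with $T$ generate $\G^0$.
\end{itemize}
Then $\G$ occurs on $X$ over $C$.
\end{prop}
\begin{proof}
Call $D\in\G^0(F')$ \emph{equivariant} if $\gamma(D)=\gamma^{-1}D\gamma$ for all $\gamma\in\Pi$, where the left side is the action of $\Pi=\Gal(F'/F)$ on the entries. We construct an equivariant matrix with group $\G^0$ on $X'$ and then descend to $X$.

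\emph{Step 1: the factors.} There is a $g\in T(C)$ that generates a dense subgroup of $T$. Indeed, $T$ is a quotient of a power of $\operatorname{Res}_{C'/C}\mathbb G_m$ for a finite Galois extension $C'/C$. It suffices to take the image of a point of this power such that the Galois conjugates of all its coordinates are multiplicatively independent. Weak approximation above totally split places provides such a point.

Twisting $U_j$ by $F'/F$ gives an $F$-group whose $F$-points are the equivariant elements of $U_j(F')$. This group splits over the separable extension $F'$. So it is split over $F$ and isomorphic to an affine space \cite[\S\S14.2--14.3]{Springer}. We obtain isomorphisms $u_j\colon\mathbb A^{d_j}\to U_j$ of $F'$-varieties such that $u_j(0)=1$ and $u_j(F^{d_j})$ consists of equivariant elements. Fix a closed point $y$ of $X'$. After multiplying the variables by a suitable nonzero element of $\Oc(X_C)$, the polynomial matrices $u_j-1$ have coefficients in $\Oc(X'_C)$ that vanish at $y$.

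\emph{Step 2: the place $v$.} Let $V$ be the representation given by Proposition \ref{density} for $(\G^0,T)$, and let $\mathcal A\subseteq\End(V)$ be the linear span of $\G^0$. As an algebra, $\mathcal A$ is generated by $g$ and finitely many elements of $U_1(C)\cup U_2(C)$. Almost all places $v$ of $C$, with residue field $k$, have the following properties, and we fix one of them.
\begin{itemize}
\item The closures of $\G^0,T,U_j$ in $\GL_{n,\Oc_v}$ are smooth with connected fibres, and $V$ extends to a representation over $\Oc_v$.
\item The chosen generators of $\mathcal A$ are $\Oc_v$-points of these groups. Their reductions generate a $k$-algebra of dimension $\dim\mathcal A$.
\item The $u_j$ have coefficients in $\Oc(X')\otimes\Oc_v$ and reduce to isomorphisms over $K'\otimes k$.
\end{itemize}

\emph{Step 3: the matrix.} Lift an $\Fq$-basis of $k$ to elements $b_\nu\in C\cap\Oc_v$. For vectors of indeterminates $x_{j\nu}$ of length $d_j$, with $N$ entries in total, put
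\[\bD(x)=g\cdot u_1\Bigl(\sum_\nu b_\nu x_{1\nu}\Bigr)\cdot u_2\Bigl(\sum_\nu b_\nu x_{2\nu}\Bigr).\]
Let $\mathbf G,\mathbf T,\bU_j$ be the Weil restrictions from $k$ to $\Fq$ of the reductions of $\G^0,T,U_j$. Modulo $v$, the matrix $\bD$ is a morphism $\mathbb A^N_{K'}\to\mathbf G_{K'}$. It maps the $j$-th coordinate subspace isomorphically onto $\bar g\bU_j$. Consider the \'etale $\G^0(k)$-torsor
\[E=\{(x,Y):\bD(x)\Fr(Y)=Y\}\to\mathbb A^N_{K'}.\]
Choose $Y_0\in\mathbf T(\Fb)$ with $\bar g\Fr(Y_0)=Y_0$. Let $E_0$ be the connected component of $E$ containing $(0,Y_0)$. Its stabilizer $\Lambda\le\G^0(k)$ is the Galois group of $E_0\to\mathbb A^N_{K'}$.

As $\Fq$ is algebraically closed in $K'$, the point $(0,\Fr Y_0)=(0,Y_0\bar g^{-1})$ is conjugate to $(0,Y_0)$ over $K'$. So $\bar g\in\Lambda$. The map $Y\mapsto Y\Fr(Y)^{-1}$ sends $Y_0\bU_j$ into $\bar g\bU_j$. So the connected variety $Y_0\bU_j$ lifts to $E$, and its lift contains $(0,Y_0u)$ for all $u\in U_j(k)$. Hence $U_j(k)\le\Lambda$.

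Let $h\in\Oc(X)$ be a separating element of $K$. By Hilbert's irreducibility theorem for the ring $\Fq[h]$ and the finite separable extension $K'/\Fq(h)$ \cite[\S\S12.2, 13.4]{FJ}, the fibre of $E_0$ over some $x_0\in\Fq[h]^N$ is connected. Put $D=\bD(x_0)$. This matrix lies in $\G^0(\Oc(X'_C))$, is equivariant, and takes the value $g$ at $y$.

Let $\Delta\le\G^0(\Oc_v)$ be the image of the representation $\rho_v$ attached to $D$ over $K'$. For a suitable choice of the solution matrix, $\Delta$ reduces to $\Lambda$. By Step 2 it therefore spans $\mathcal A\otimes C_v$. So $\Delta$ and $\G^0$ have the same stable subspaces in $V$, over any extension of $C_v$. By Lemma \ref{frob}, the Zariski closure of $\Delta$ contains a conjugate of $T$. By Proposition \ref{density}, $\Delta$ is dense in $\G^0$. By Proposition \ref{PV}, $F'[\G^0]$ is a simple difference ring with constants $C$.

\emph{Step 4: descent.} Put
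\[M_0=\{z\in\Oc(X'_C)^n:\gamma(z)=\gamma^{-1}z\text{ for all }\gamma\in\Pi\},\qquad\Phi(z)=D\phi(z).\]
Since $D$ is equivariant, \'etale descent shows that $M_0$ is the lattice of an $n$-dimensional nonsingular module $M$ on $X$.

Let $Z$ be the generic element of $\G$. The rules $\phi(Z)=D^{-1}Z$ and $\gamma(Z)=\gamma^{-1}Z$ extend $\phi$ and the action of $\Pi$ from $F'$ to $F'[\G]$, and these extensions commute. Put $R=F'[\G]^\Pi$. Then $\Spec R$ is a $\G$-torsor over $F$ under right translation. If the columns of $B\in\GL_n(F')$ form a basis of $M$, then $B^{-1}Z$ is a fundamental matrix for $M$ with entries in $R$. Together with its inverse determinant it generates $R$, since this is true after tensoring with $F'$.

As $\Pi$ permutes the components of $\G$ transitively, restriction embeds $R$ in $F'[\G^0]$, and this ring is finite over $R$. Hence $R$ has constants $C$ and $R\otimes_C\overline C$ is a domain. A nonzero difference ideal of $R$ generates the unit ideal of $F'[\G^0]$, so it is the unit ideal by lying over. Thus $R$ is a regular Picard-Vessiot ring for $M$. Its Galois group is $\G$, as at the end of the proof of Proposition \ref{PV}.
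\end{proof}

In the next theorem, the curve $X_{\Fqi}$ is equipped with $\phi_{q^i}$.
\begin{thm}\label{mainB}
Let $X$ be a smooth, geometrically connected affine curve over $\Fq$.
\begin{enumerate}
\item[(a)] A linear algebraic group $\G$ over $\Fq$ occurs on $X_{\Fqi}$ over $\Fqi(t)$ for some $i$ if and only if it satisfies (A1) and (A2).
\item[(b)] A connected linear algebraic group $\G$ over $\Fq$ occurs on $X$ over $\Fq(t)$ if and only if $\G/[\G,\G]$ is a torus.
\item[(c)] A linear algebraic group $\G$ over $\overline{\Fq(t)}$ occurs on $X_{\Fqi}$ over $\overline{\Fq(t)}$ for some $i$ if and only if it satisfies (A1) and (A2).
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are necessary by Theorem \ref{upper}. For the converse we produce the data of Proposition \ref{construct}, first over an algebraic closure of the field of definition of $\G$.

Choose a maximal torus $T_0$ of $\G^0$ and Borel subgroups $B_1,B_2\supseteq T_0$ whose images in the reductive quotient of $\G^0$ are opposite. Let $U_1,U_2$ be their unipotent radicals. The normalizer of the pair $(B_1,T_0)$ meets every component of $\G$. Every linear algebraic group over an algebraically closed field has a finite subgroup meeting all of its components (Borel--Serre; see \cite{Brion}). So this normalizer has a finite subgroup $\Pi_0$ that maps onto $\G/\G^0$.

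By (A2) and Abhyankar's conjecture \cite{Ray,Har}, there is a surjection $\pi_1(X_{\Fb})\to\G/\G^0$. The profinite group $\pi_1(X_{\Fb})$ is projective \cite[Proposition 1]{Serre}, so the surjection lifts to a homomorphism into $\Pi_0$. Let $\Pi$ be its image and $X'$ the corresponding connected cover. The group $\Pi$ normalizes $T_0$, $U_1$ and $U_2$.

Let $T$ be the image of the endomorphism $z\mapsto\prod_{\gamma\in\Pi}\gamma z\gamma^{-1}$ of $T_0$. It is centralized by $\Pi$. By (A1), this endomorphism induces the $|\Pi|$-th power map on the torus $S=\G^0/[\G^0,\G^0]$. So $T$ maps onto $S$. The groups $U_1,U_2$ generate a normal subgroup of $\G^0$ with commutative quotient. Hence $T,U_1,U_2$ generate $\G^0$.

The sum of the positive coroots of the reductive quotient is a $\Pi$-invariant cocharacter of $T_0$, so its image lies in $T$. It follows that the normal closure $\mathcal N$ of $T$ in $\G^0$ maps onto the reductive quotient. Thus $\G^0/\mathcal N$ is unipotent. Its abelianization is trivial because $T$ maps onto $S$. Hence $\mathcal N=\G^0$.

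In case (a), all these data are defined over some $\Fqi$, over which the $U_j$ are split, and Proposition \ref{construct} applies. In case (b) we take $\Pi=1$. By Lang's theorem, $T_0,B_1,B_2$ can be chosen over $\Fq$, and the $U_j$ are split because $\Fq$ is perfect. In case (c), the cover is defined over some $\Fqi$ and the other data over a finite extension of $\Fqi(t)$. We apply Proposition \ref{construct} there and extend the constants by (P2).
\end{proof}

\begin{cor}
Every quasi-split reductive group over $\Fq(t)$ occurs on $X$ over $\Fq(t)$.
\end{cor}
\begin{proof}
Apply Proposition \ref{construct} with $\Pi=1$ to opposite Borel subgroups $TU_1$ and $TU_2$ defined over $\Fq(t)$.
\end{proof}

\subsection{Examples}
By Theorem \ref{mainB}(b), all reductive groups over $\Fq$ and all their parabolic $\Fq$-subgroups occur on the affine line over $\Fq(t)$. The additive group occurs on no curve. Neither does the normalizer of a maximal torus in $\operatorname{SL}_2$, since it acts nontrivially on its identity component.

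The extension of $\Fq$ in Theorem \ref{mainB}(a) cannot be omitted. Let $X=\mathbb G_m$, and let $\G$ be the constant group of prime order $l\nmid q(q-1)$. Then (A1) and (A2) hold. A realization with $i=1$ would be a geometrically connected cyclic \'etale cover of $\mathbb G_m$ over $\Fq(t)$ of degree $l$. Such a cover is totally and tamely ramified at $0$. This forces $\Fq(t)$ to contain the $l$-th roots of unity, which it does not.

Theorem \ref{mainA}(a) fails for general semisimple groups. For odd $q$, the group $\operatorname{PGL}_2(\Fq)$ has a quotient of order $2$, so it is not a quotient of $\pi_1(\mathbb A^1_{\Fb})$.

\section{Pre-$t$-Motives}\label{motives}
Put $\theta=1/s$ and $k=\Fq(\theta)$. Let $L$ be the fraction field of the Tate algebra in $t$ over the completed algebraic closure of $\Fq((1/\theta))$. A \emph{pre-$t$-motive} is a difference module over $(\overline k(t),\phi_q^{-1})$. It is \emph{rigid analytically trivial} if it has a full set of solutions over $L$; see \cite{Pap}. In \cite[Section 7]{Maier} the following statement is obtained after replacing $q$ by a power.

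\begin{cor}
Every semisimple, simply-connected group $\G$ over $\Fq$ is the Galois group of a rigid analytically trivial pre-$t$-motive for the given $q$. The motive can be defined by a matrix in $\G(\Fq[\theta^{-1},t])$.
\end{cor}
\begin{proof}
Take $D$ and $Y$ from the proof of Theorem \ref{mainA}. The entries of $Y$ lie in $A[[s]]\subseteq L$. The difference homomorphism $k(t)[\G]\to L$ with $Z\mapsto Y$ is injective because its source is simple. As $\G$ is connected, $Y$ is also a generic point of $\G$ over the algebraic extension $\overline k(t)$. So is $\Psi=\phi_q(Y)=D^{-1}Y$, and $\phi_q^{-1}(\Psi)=D\Psi$. Thus $\Psi$ is a rigid analytic trivialization of the pre-$t$-motive defined by $D$. It generates the Picard-Vessiot ring $\overline k(t)[\G]$, whose Galois group is $\G$.
\end{proof}

\end{document}
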